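\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\phid}{\phi^\dagger}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ar}[1]{\xrightarrow{\,#1\,}}

\title{A short proof of the matrix product formula\\ for Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cantini, de Gier and Wheeler expressed Macdonald polynomials through traces of
$t$-boson matrices that obey the Zamolodchikov--Faddeev exchange relations. We
give a short, self-contained proof of their theorem, for the same matrices and
for every partition. The exchange relations follow from a two-line identity for
a single boson, with no $R$-matrix or Yang--Baxter equation. The traces are
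then identified by specializing a linear system at $t=1$. We also recover the
normalization factor and the sum rule.
\end{abstract}

\section{Introduction}

The Macdonald polynomials $P_\lambda(x_1,\dots,x_n;q,t)$ form a two-parameter
basis of the ring of symmetric polynomials, characterized by triangularity and
orthogonality \cite[Chapter VI]{MacBook}. This characterization does not
provide a formula. Explicit formulas have been found in terms of fillings
\cite{HHL} and alcove walks \cite{RY}. Another one, due to Cantini, de Gier and
Wheeler \cite{CGW15,CGW16}, comes from the multi-species asymmetric exclusion
process (mASEP). It splits $P_\lambda$ into polynomials $f_\mu$, one for each
rearrangement $\mu$ of $\lambda$, and writes each $f_\mu$ as the trace of a
product of infinite matrices.

Our aim is to prove this matrix product formula \cite[Theorem 1]{CGW16} by
elementary means. The proof occupies Sections \ref{sec:ZF} and \ref{sec:trace}
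and quotes no result from the literature.

We use the Hecke operators
\[
T_i=t-\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}\,(1-s_i),\qquad 1\le i<n,
\]
where $s_i$ exchanges $x_i$ and $x_{i+1}$. On a composition $\mu$, it exchanges
$\mu_i$ and $\mu_{i+1}$. The parameters $q$ and $t$ are indeterminates, and
$[x^\mu]g$ is the coefficient of $x_1^{\mu_1}\cdots x_n^{\mu_n}$ in $g$.

\section{Main results}
\label{sec:main}

Fix a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ and put
$r=\lambda_1$. Let $S_n\lambda$ be the set of distinct rearrangements of
$\lambda$.

\begin{defn}[mASEP polynomials]
\label{def:f}
The $f_\mu$, $\mu\in S_n\lambda$, are the homogeneous polynomials of degree
$|\lambda|$ that satisfy
\begin{gather}
T_if_\mu=f_{s_i\mu}\quad(\mu_i>\mu_{i+1}),\qquad\quad
T_if_\mu=tf_\mu\quad(\mu_i=\mu_{i+1}),
\label{eq:hecke}\\
f_{\mu_n,\mu_1,\dots,\mu_{n-1}}(qx_n,x_1,\dots,x_{n-1})
=q^{\mu_n}f_\mu(x_1,\dots,x_n),
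\label{eq:cyclic}
\end{gather}
normalized by $[x^\lambda]f_\lambda=1$.
\end{defn}

Existence and uniqueness of this family will be part of what we prove. The
matrix counterparts of \eqref{eq:hecke} and \eqref{eq:cyclic} are the exchange
relations
\begin{align}
A_i(x)A_i(y)&=A_i(y)A_i(x),
\label{eq:ex0}\\
tA_j(x)A_i(y)-\frac{tx-y}{x-y}\bigl(A_j(x)A_i(y)-A_j(y)A_i(x)\bigr)
&=A_i(x)A_j(y)\qquad(i<j),
\label{eq:ex1}\\
SA_i(qx)&=q^iA_i(x)S.
\label{eq:ex2}
\end{align}
The first two define the Zamolodchikov--Faddeev algebra.

\paragraph{The matrices.}
A \emph{$t$-boson} is the triple of operators
\[
\phi\ket m=(1-t^m)\ket{m-1},\qquad \phid\ket m=\ket{m+1},\qquad
k\ket m=t^m\ket m
\]
on the space with basis $\ket0,\ket1,\ket2,\dots$. They satisfy
\begin{equation}
\label{eq:boson}
\phi k=tk\phi,\qquad \phid k=t^{-1}k\phid,\qquad
\phi\phid=1-tk,\qquad \phid\phi=1-k.
\end{equation}
We work in the tensor product of one such space for each pair $1\le s<j\le r$,
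and call $s$ the \emph{level} of the boson $(s,j)$. On the basis vectors
$\ket{\mathbf m}$, $\mathbf m=(m_{sj})$, define
\[
S\ket{\mathbf m}=q^{h(\mathbf m)}\ket{\mathbf m},\qquad
h(\mathbf m)=\sum_{s<j}(j-s)\,m_{sj}.
\]
We build vectors $\mathbb A^{(s)}=(A^{(s)}_0,A^{(s)}_s,\dots,A^{(s)}_r)$ of
matrix-valued polynomials in $x$ by descending recursion, starting from
$\mathbb A^{(r+1)}=(1)$. Write $\mathbb A^{(s+1)}=(B_0,B_{s+1},\dots,B_r)$, let
$\phi_j,\phid_j,k_j$ denote the boson $(s,j)$, and set
\begin{gather}
C_s=D_s=B_0,\qquad C_j=C_{j-1}+\phi_jB_j,\qquad D_j=\phid_jC_{j-1}+B_j
\qquad(s<j\le r),
\label{eq:CD}\\
A^{(s)}_0=C_r,\qquad A^{(s)}_i=x\,k_{i+1}\cdots k_r\,D_i\qquad(s\le i\le r).
\label{eq:A}
\end{gather}
Finally, $A_i=A^{(1)}_i$ for $0\le i\le r$. These are the matrices of
\cite{CGW16}; their usual form is recalled in \eqref{eq:L}.

\begin{thm}[\cite{CGW15,CGW16}]
\label{th:MP}
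The matrices $A_0(x),\dots,A_r(x)$ and $S$ satisfy
\eqref{eq:ex0}--\eqref{eq:ex2}. There is a nonzero scalar $\Omega_\lambda$,
depending only on $\lambda$, such that for all $\mu\in S_n\lambda$
\[
\Omega_\lambda\,f_\mu(x_1,\dots,x_n)
=\Tr\bigl[A_{\mu_1}(x_1)\cdots A_{\mu_n}(x_n)S\bigr].
\]
\end{thm}

The trace is a formal power series in $q$. It also converges for $|q|<1$ and
$|t|\le1$, since the entries of the product of the $A$'s are then bounded.

To state the value of $\Omega_\lambda$ and the sum rule, let $\lambda'$ be the
conjugate partition, and let $\lambda[s]$ be $\lambda$ with its parts $\le s$
set to zero. For a composition $\nu$, put $T_\nu=T_{i_1}\cdots T_{i_p}$, where
$s_{i_1}\cdots s_{i_p}$ is a shortest word carrying the decreasing
rearrangement of $\nu$ to $\nu$. For $\kappa=\lambda[s-1]$ and
$\nu\in S_n\lambda[s]$, put $\gamma_s(\nu)=0$ if $0<\kappa_l<\nu_l$ for some
$l$. Otherwise put
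\[
\gamma_s(\nu)=\prod_{j=s+1}^r q^{(j-s)a_j}
\prod_{p=1}^{b_j}\frac{1-t^p}{1-q^{j-s}t^{\lambda'_s-\lambda'_j+p}},
\qquad
\begin{aligned}
a_j&=\#\{l:\kappa_l=0,\ \nu_l=j\},\\
b_j&=\#\{l:\kappa_l=j>\nu_l\}.
\end{aligned}
\]

\begin{thm}[\cite{CGW15,GW}]
\label{th:sum}
Let $U_s=x_1\cdots x_{\lambda'_s}\sum_{\nu\in S_n\lambda[s]}\gamma_s(\nu)T_\nu$.
Then
\[
\Omega_\lambda=\prod_{1\le s<j\le r}\frac1{1-q^{j-s}t^{\lambda'_s-\lambda'_j}},
\qquad\quad f_\mu=T_\mu U_1U_2\cdots U_r\,1 .
\]
\end{thm}

Both theorems become formulas for $P_\lambda$ through the standard
symmetrization $P_\lambda=\sum_{\mu\in S_n\lambda}f_\mu$; see
\cite[Section 5.3]{MacAff} and \cite[Section 1.4]{CMW}. None of our proofs uses
this identity.

\paragraph{Earlier proofs.}
At $x=1$ the matrices go back to \cite{PEM,AAMP}. The original proof of Theorem
\ref{th:MP} in \cite{CGW15} first establishes the Yang--Baxter relation
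$\check R(L\otimes L)=(L\otimes L)\check R$ for an $(r+1)\times(r+1)$ matrix
$L$ of bosons. This is an induction on the rank. It uses the rank one relation,
two auxiliary pairs of $t$-commuting operators, and a gauge lemma and an
insertion lemma whose verifications are left to the reader. One boson is then
trivialized to lower the rank. The polynomials $f_\mu$ are identified through
the eigenfunctions of the Cherednik operators, following \cite{KT}.

Kuniba, Okado and Scrimshaw \cite{KOS} describe the matrices by a five-vertex
model with one boson per vertex. They derive the exchange relations from the
Yang--Baxter equation for symmetric tensor representations of the quantum
affine algebra. The vertex model approach of \cite{BW} also rests on the
Yang--Baxter equation. Corteel, Mandelshtam and Williams \cite{CMW} instead
verify \eqref{eq:hecke} and \eqref{eq:cyclic} for generating functions of
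multiline queues, by a combinatorial induction and a separate argument for
cyclic symmetry.

Treating one boson at a time, as in \eqref{eq:CD}, is thus an idea from
\cite{CGW15,KOS}, and reading exchange relations as symmetry statements is a
device used in \cite{CMW}. What we add is to let a scalar factor vary in
\eqref{eq:ex1}. The induction then closes on the components of the vector
$\mathbb A$ alone (Lemma \ref{le:boson}), and no relation for $L$ is needed.

\paragraph{A rank 2 example.}
For $r=2$ there is one boson, and the recursion gives $\mathbb A^{(2)}=(1,x)$
and $\mathbb A^{(1)}=(1+x\phi,\ xk,\ x\phid+x^2)$. For $\lambda=(2,0)$ we have
$\Omega_\lambda=\Tr S=1/(1-q)$. Using \eqref{eq:boson} and
$\Tr[kS]=1/(1-qt)$, we find
\[
f_{2,0}=x_1^2+\frac{q(1-t)}{1-qt}\,x_1x_2,\qquad
f_{0,2}=x_2^2+\frac{1-t}{1-qt}\,x_1x_2,
\]
whose sum is $P_{(2,0)}$.

\section{The Zamolodchikov--Faddeev algebra}
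\label{sec:ZF}

Let $T$ be the operator $T_1$ in the variables $(x,y)$, acting on matrices
entry by entry. Clearly $Tg=tg$ if and only if $g$ is symmetric. We also need
two standard facts:
\begin{equation}
\label{eq:T}
g+Tg\ \text{ is symmetric},\qquad\quad T(x\,Tg)=ty\,g.
\end{equation}
Since $T$ is linear over symmetric polynomials, it is enough to check them for
$g=1$ and $g=x$. There they follow from $T1=t$, $Tx=y$ and $T(xy)=txy$.

For matrix-valued polynomials $F(x)$, $G(x)$ and a nonzero scalar $c$, write
$F\star G=F(x)G(y)$ and
\[
F\ar cG\qquad\text{if}\qquad T(G\star F)=c\,F\star G.
\]
Then \eqref{eq:ex0} says $A_i\ar tA_i$, and \eqref{eq:ex1} says $A_i\ar1A_j$
for $i<j$. The arrow obeys three rules.
\begin{itemize}
\item[(a)] For fixed $c$, the condition $F\ar cG$ is linear in $F$ and linear
in $G$.
\item[(b)] Let $u,v$ be constant matrices with $uG=Gu$, $vF=Fv$ and $vu=d\,uv$
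for a nonzero scalar $d$. If $F\ar cG$, then $uF\ar{cd}vG$.
\item[(c)] If $F\ar cG$, then $G\ar{t/c}xF$, and hence also $xF\ar cxG$.
\end{itemize}
Rule (a) is clear. For (b), multiply $T(G\star F)=c\,F\star G$ on the left by
$vu=d\,uv$. For (c), take $g=G\star F$ in the second identity of \eqref{eq:T}.

\subsection{One boson}

\begin{lemma}
\label{le:boson}
Let $B$, $C$, $E$ commute with a $t$-boson $\phi,\phid,k$, and put
\[
C'=C+\phi B,\qquad D=\phid C+B.
\]
\begin{itemize}
\item[\rm(i)] If $C\ar tC$, $B\ar tB$ and $C\ar1B$, then $C'\ar tC'$,
$D\ar tD$ and $D\ar tC'$.
\item[\rm(ii)] If $E\ar tC$ and $E\ar1B$, then $kE\ar tC'$ and $kE\ar1D$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The products $C\star C$ and $B\star B$ are symmetric in $x,y$. By
\eqref{eq:T}, so is $\Sigma=B\star C+C\star B$, because $T(B\star C)=C\star B$.
Both $C'\star C'$ and $D\star D$ are combinations of these three with constant
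coefficients, so they are symmetric too. The same holds for
$W=\phid\,C\star C+\phi\,B\star B+\Sigma$. By \eqref{eq:boson},
\begin{align*}
C'\star D&=W+(\phi\phid-1)\,B\star C=W-tk\,B\star C,\\
D\star C'&=W+(\phid\phi-1)\,C\star B=W-k\,C\star B.
\end{align*}
Hence $T$ maps the first line to $t$ times the second.

(ii) Rule (b) with $u=k$ and $v\in\{1,\phi,\phid\}$ gives
\[
kE\ar tC,\qquad kE\ar t\phi B,\qquad kE\ar1\phid C,\qquad kE\ar1B.
\]
Add the first two relations, and add the last two.
\end{proof}

\subsection{General rank}

\begin{prop}
\label{pr:ZF}
The components of each $\mathbb A^{(s)}$ satisfy \eqref{eq:ex0} and
\eqref{eq:ex1}. Those of $\mathbb A^{(1)}$ also satisfy \eqref{eq:ex2}.
\end{prop}

\begin{proof}
The first claim is trivial for $s=r+1$. Assume it for
$\mathbb A^{(s+1)}=(B_0,B_{s+1},\dots,B_r)$. The bosons of level $s$ commute
with all the $B_l$. Hence $C_i$ and $D_i$ commute with $\phi_j,\phid_j,k_j$
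whenever $i<j$. Moreover, by (a) and (b),
\[
\sum_{l<j}u_lB_l\ar1B_j\qquad
\text{for any polynomials $u_l$ in the bosons of level $s$.}
\]
This supplies the hypotheses $C\ar1B$ and $E\ar1B$ in the two applications of
Lemma \ref{le:boson} that follow. In both we take $C=C_{j-1}$ and $B=B_j$.

Starting from $B_0\ar tB_0$, part (i) gives by induction on $j$
\begin{equation}
\label{eq:step1}
C_j\ar tC_j,\qquad D_j\ar tD_j,\qquad D_j\ar tC_j\qquad(s\le j\le r).
\end{equation}
Starting from $D_i\ar tC_i$, part (ii) with $E=k_{i+1}\cdots k_{j-1}D_i$ gives
by induction on $j$
\begin{equation}
\label{eq:step2}
k_{i+1}\cdots k_jD_i\ar tC_j\quad(i\le j),\qquad\quad
k_{i+1}\cdots k_jD_i\ar1D_j\quad(i<j).
\end{equation}
By (b) and (c), we may multiply both sides of the second relation in
\eqref{eq:step1}, and of the second relation in \eqref{eq:step2}, by
$xk_{j+1}\cdots k_r$. This yields $A^{(s)}_j\ar tA^{(s)}_j$ for $j\ge s$ and
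$A^{(s)}_i\ar1A^{(s)}_j$ for $s\le i<j$. Now take $j=r$. The first relation in
\eqref{eq:step1} is $A^{(s)}_0\ar tA^{(s)}_0$, and (c) turns the first relation
in \eqref{eq:step2} into $A^{(s)}_0\ar1A^{(s)}_i$. This completes the
induction.

For \eqref{eq:ex2}, say that $F$ has weight $w$ if $SF(qx)=q^wF(x)S$. Weights
add under multiplication, and at level $s$ the elements
$x,k_j,\phid_j,\phi_j$ have weights $1,\,0,\,j-s,\,s-j$. Suppose that $B_0$ has
weight $0$ and $B_j$ has weight $j-s$ for $j>s$. By \eqref{eq:CD}, $C_j$ has
weight $0$ and $D_j$ has weight $j-s$. So $A^{(s)}_0$ has weight $0$ and
$A^{(s)}_i$ has weight $i-(s-1)$ for $i\ge s$. By induction, $A_i$ has weight
$i$.
\end{proof}

\section{The matrix product formula}
\label{sec:trace}

To identify the traces we use the familiar fact that the rank of a matrix
cannot increase under specialization.

\begin{lemma}
\label{le:unique}
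Over any field containing $\mathbb Q(q,t)$, a solution of \eqref{eq:hecke} and
\eqref{eq:cyclic} that is homogeneous of degree $|\lambda|$ is determined by
$[x^\lambda]f_\lambda$. If this coefficient is $1$, then all coefficients lie
in $\mathbb Q(q,t)$.
\end{lemma}

\begin{proof}
Together with a prescribed value of $[x^\lambda]f_\lambda$, the equations form
a finite linear system for the coefficients of the $f_\mu$. Its matrix has
entries in $\mathbb Z[q,t]$. By Cramer's rule it suffices to show that this
matrix has full column rank, and we may check that at $t=1$, over
$\mathbb Q(q)$.

At $t=1$ we have $T_i=s_i$. So \eqref{eq:hecke} says that $f_\mu(x)$ is
unchanged when $\mu$ and $x$ are permuted simultaneously. Then
\eqref{eq:cyclic} says that $x_n\mapsto qx_n$ multiplies $f_\mu$ by
$q^{\mu_n}$, and by symmetry $x_l\mapsto qx_l$ multiplies it by $q^{\mu_l}$ for
every $l$. Thus $f_\mu=c\,x^\mu$ with $c$ independent of $\mu$, and
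$[x^\lambda]f_\lambda=0$ forces every $f_\mu$ to vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:MP}]
The exchange relations hold by Proposition \ref{pr:ZF}. Put
\[
Z_\mu=\Tr\bigl[A_{\mu_1}(x_1)\cdots A_{\mu_n}(x_n)S\bigr],\qquad
\Omega_\lambda=[x^\lambda]Z_\lambda .
\]
Each $A_i$ has finitely many nonzero entries in every row and column, and $h$
takes each value finitely often. So when the trace is expanded in matrix
entries, each power of $q$ receives finitely many terms. Hence $Z_\mu$ is a
polynomial in $x_1,\dots,x_n$ over $\mathbb Z[t][[q]]$, and the trace is
cyclic.

Relations \eqref{eq:ex0} and \eqref{eq:ex1}, applied to two adjacent factors,
show that the $Z_\mu$ satisfy \eqref{eq:hecke}. By cyclicity and
\eqref{eq:ex2},
\[
Z_{\mu_n,\mu_1,\dots,\mu_{n-1}}(qx_n,x_1,\dots,x_{n-1})
=\Tr\bigl[A_{\mu_1}(x_1)\cdots A_{\mu_{n-1}}(x_{n-1})SA_{\mu_n}(qx_n)\bigr]
=q^{\mu_n}Z_\mu ,
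\]
which is \eqref{eq:cyclic}. Applying this $n$ times gives
$Z_\mu(qx_1,\dots,qx_n)=q^{|\lambda|}Z_\mu$, so $Z_\mu$ is homogeneous of
degree $|\lambda|$.

By \eqref{eq:CD} and \eqref{eq:A}, $A_i$ is a sum of words in $x$ and the
bosons, with no minus signs. Discarding all words that contain some $\phi$ or
$\phid$ leaves $x^i$ times a product of $k$'s. For $0<t<1$ the bosons have
nonnegative entries, so
\[
\Omega_\lambda\big|_{q=0}
=[x^\lambda]\,\langle\mathbf 0|A_{\lambda_1}(x_1)\cdots A_{\lambda_n}(x_n)
\ket{\mathbf 0}\ \ge\ 1.
\]
Thus $\Omega_\lambda\ne0$, and the polynomials $Z_\mu/\Omega_\lambda$ satisfy
Definition \ref{def:f} over $\mathbb Q(t)((q))$. By Lemma \ref{le:unique} they
are the only such family, and their coefficients lie in $\mathbb Q(q,t)$.
\end{proof}

\section{Normalization and sum rule}

Theorem \ref{th:MP} is now proved. For completeness we deduce Theorem
\ref{th:sum} from it. The trace computation in this section follows de Gier and
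Wheeler \cite{GW}.

With the convention $\phi_0=\phid_s=1$, equations \eqref{eq:CD} and
\eqref{eq:A} unwind to $A^{(s)}_i=\sum_jL_{ij}B_j$, where
\begin{equation}
\label{eq:L}
L_{0j}=\phi_j,\qquad\quad
L_{ij}=x\,k_{i+1}\cdots k_r\times
\begin{cases}\phid_i\phi_j,&j<i,\\ 1,&j=i,\\ 0,&j>i\end{cases}
\qquad(s\le i\le r).
\end{equation}
This is the matrix $\widetilde L^{(s)}(x)$ of \cite{CGW16}.

\begin{proof}[Proof of Theorem \ref{th:sum}]
Let $Z^{(s)}_\kappa$ be the analogue of $Z_\kappa$ for $\mathbb A^{(s)}$, with
the trace taken over the levels $\ge s$ only. Let $S^{(s)}$ be the tensor
factor of $S$ at level $s$. Then
\begin{equation}
\label{eq:branch}
Z^{(s)}_\kappa=\sum_\nu
\Tr\bigl[L_{\kappa_1\nu_1}(x_1)\cdots L_{\kappa_n\nu_n}(x_n)S^{(s)}\bigr]\,
Z^{(s+1)}_\nu .
\end{equation}
The trace here vanishes if $0<\kappa_l<\nu_l$ for some $l$. It also vanishes
unless each $\phi_j$, $j>s$, occurs as often as $\phid_j$. For
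$\kappa\in S_n\lambda[s-1]$, this forces $\nu\in S_n\lambda[s]$.

Take $\kappa=\lambda[s-1]$ and a composition $\nu$ not excluded by these
conditions. The trace is $x_1\cdots x_{\lambda'_s}$ times one factor for each
boson $(s,j)$. Put $a=a_j$, $b=b_j$, $d=\lambda'_s-\lambda'_j$ and $z=q^{j-s}$.
From left to right, the positions with $\kappa_l>j$, $\kappa_l=j$,
$0<\kappa_l<j$ and $\kappa_l=0$ contribute $\phi^{b-a}$, $(\phid)^b$, $k^d$ and
$\phi^a$. With $N\ket m=m\ket m$, the factor is therefore
\[
\Tr\bigl[\phi^{b-a}(\phid)^bk^d\phi^az^N\bigr]
=z^a\sum_{m\ge0}(zt^d)^m\prod_{p=1}^b(1-t^{m+p})
=\frac{z^a}{1-zt^d}\prod_{p=1}^b\frac{1-t^p}{1-zt^{d+p}}.
\]
The first equality comes from acting on $\ket{m+a}$. The second is the Gaussian
binomial series $\sum_m\binom{m+b}{b}_{\!t}\,w^m=\prod_{p=0}^b(1-wt^p)^{-1}$.

By Proposition \ref{pr:ZF}, $Z^{(s+1)}_\nu=T_\nu Z^{(s+1)}_{\lambda[s]}$. So
\eqref{eq:branch} becomes
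\[
Z^{(s)}_{\lambda[s-1]}=\omega_s\,U_sZ^{(s+1)}_{\lambda[s]},\qquad
\omega_s=\prod_{j=s+1}^r\frac1{1-q^{j-s}t^{\lambda'_s-\lambda'_j}}.
\]
Since $Z^{(r+1)}_{\lambda[r]}=1$, we obtain
$Z_\mu=\omega_1\cdots\omega_r\,T_\mu U_1\cdots U_r\,1$.

It remains to show that $[x^\lambda]Z_\lambda=\omega_1\cdots\omega_r$.
Iterating \eqref{eq:branch} writes $Z_\lambda$ as a sum over chains
$\lambda=\nu^0,\nu^1,\dots,\nu^r$ with $\nu^s\in S_n\lambda[s]$. Level $s$
contributes the product of the $x_l$ over the support of $\nu^{s-1}$. This
monomial is lexicographically at most $x_1\cdots x_{\lambda'_s}$, and the
product of these bounds is $x^\lambda$. Hence $x^\lambda$ arises only if every
$\nu^s$ has the same support as $\lambda[s]$. In that case the zeros of $L$
force $\nu^s_l\le\nu^{s-1}_l\le\dots\le\lambda_l$ on this support, so
$\nu^s=\lambda[s]$. For this chain all $a_j$ and $b_j$ vanish, and its
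contribution is $\omega_1\cdots\omega_r\,x^\lambda$.
\end{proof}

\section{Conclusion}

The two relations of the Zamolodchikov--Faddeev algebra are the cases $c=t$ and
$c=1$ of a single bilinear condition. Multiplication by $k$ or by $x$ passes
from one case to the other. This reduces the exchange relations in every rank
to the identity for one boson in Lemma \ref{le:boson}. Cyclicity of the trace
and linear algebra then give the matrix product formula, together with the
existence and uniqueness of the polynomials $f_\mu$.

\end{document}
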